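\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Injective endomorphisms of real algebraic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gromov, an injective endomorphism of a complex algebraic subshift of finite type with dense periodic points is surjective. We show that this fails over $\RR$, although its finite-dimensional case holds. We construct a mixing real algebraic subshift of finite type over $\ZZ$, with dense periodic points, and a polynomial endomorphism of it which is injective and not surjective.

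We then consider the full shifts $(\RR^d)^{\ZZ}$. We prove that an injective polynomial cellular automaton is surjective if $d=1$, if its local rule is triangular, or if its local rule is $f(x_n)+h(x_{n+1})$ with $f$ injective. This answers a question of Ceccherini-Silberstein and Coornaert in these three cases.
\end{abstract}

\section{Introduction}

In \cite{Ax}, Ax showed that an injective endomorphism of a complex algebraic variety is surjective. The same is true for real algebraic sets, for topological reasons. This was proved by Bia{\l}ynicki-Birula and Rosenlicht for $\RR^d$ (\cite{BR}), by Borel for nonsingular sets (\cite{Bor}) and by Kurdyka in general (\cite{Kur}).

In \cite{Gro}, section 4, Gromov extended Ax's theorem to proalgebraic varieties with dense periodic points, and in particular to complex algebraic subshifts of finite type with this property. The image of an injective endomorphism contains the periodic points by Ax's theorem, and it is closed because a projective sequence of nonempty complex constructible sets has a nonempty limit. Over $\RR$, Kurdyka's theorem provides the first step. The second step breaks down: in \cite{CC}, Ceccherini-Silberstein and Coornaert gave a polynomial cellular automaton on $\RR^{\ZZ}$ whose image is not closed. Their example is not injective, and they asked whether an injective real algebraic cellular automaton over $\ZZ$ can fail to be surjective. The subsequent surjunctivity theorems of \cite{CCP} require an algebraically closed field.

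\medskip

In this paper, we first settle the real case of Gromov's theorem in the negative. We construct a mixing real algebraic subshift of finite type over $\ZZ$, with dense periodic points, which has an injective and non-surjective endomorphism (theorem \ref{main}). Counterexamples with finite alphabets necessarily have other causes. They need a subshift whose periodic points are not dense (see \cite{Wei}, \cite{CCS}) or, for a full shift, a nonsofic group, as in the recent preprint \cite{OAI}. Our example rests on the Archimedean property of $\RR$.

The second part of the paper concerns the full shifts $(\RR^d)^{\ZZ}$. For $d=1$, we classify the injective polynomial cellular automata and find that they are all bijective (theorem \ref{line}). The corresponding classification over an algebraically closed field is in \cite{CC}, section 3. For arbitrary $d$, we show that an injective triangular automaton, for instance one with local rule $x_n-\psi(x_{n+1},\dots,x_{n+m})$, has a polynomial inverse (theorem \ref{triang}). Finally, we prove that injectivity implies surjectivity for the rules $f(x_n)+h(x_{n+1})$ with $f$ injective (theorem \ref{sep}).

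We do not answer the question of \cite{CC} in full. Our counterexample is not a full shift, and the case of an arbitrary local rule on a full shift remains open.

\section{Framework}

In this section, we fix the terminology and collect three elementary lemmas for the second part of the paper.

\subsection{Algebraic subshifts}

Let $A\subset\RR^d$ be a real algebraic set. We equip the set $A^{\ZZ}$ of \emph{configurations} with the product of the discrete topologies. We use the following definitions:
\begin{itemize}
\item an \emph{algebraic cellular automaton} is a map $\tau:A^{\ZZ}\to A^{\ZZ}$ given by $\tau(x)_n=\mu((x_{n+i})_{i\in M})$, where the \emph{memory set} $M\subset\ZZ$ is finite and the \emph{local rule} $\mu:A^M\to A$ is the restriction of a polynomial map;
\item a (one-step) \emph{algebraic subshift of finite type} is a set
$$\Sigma=\{x\in A^{\ZZ}~|~(x_n,x_{n+1})\in W\mbox{ for all }n\},$$
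where $W$ is an algebraic subset of $A\times A$;
\item an \emph{endomorphism} of $\Sigma$ is the restriction of an algebraic cellular automaton which maps $\Sigma$ into itself.
\end{itemize}
A \emph{word} of $\Sigma$ is a finite sequence of consecutive letters of a configuration of $\Sigma$. The periodic points are dense in $\Sigma$ if and only if every word of $\Sigma$ occurs in a periodic configuration of $\Sigma$. The subshift is \emph{mixing} if any two of its words occur in one of its configurations with any sufficiently large prescribed gap between them.

\subsection{Three lemmas}

For $K>1$, set
$$U^q_K:=\{u\in\RR^q~|~u_1>K\mbox{ and }u_{j+1}>u_j^K\mbox{ for }1\leqslant j<q\}.$$

\begin{lem}\label{dominant}
A nonzero polynomial $Q$ in $q$ variables has a constant nonzero sign on $U_K^q$ if $K$ is large enough.
\end{lem}

\begin{proof}
Let $u^{\alpha}$ be the largest monomial of $Q$ for the lexicographic order in which $u_q$ is the most significant variable. Let $u^{\beta}$ be another monomial of $Q$, and let $j$ be the last index with $\alpha_j\neq\beta_j$. If $K\geqslant 2\deg Q$, then on $U_K^q$ we have $u^{\beta-\alpha}\leqslant u_j^{-1+\deg Q/K}\leqslant K^{-1/2}$.
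\end{proof}

A \emph{continuum} is a nonempty compact connected set. The intersection of a chain of continua is a continuum, and the continua contained in a closed ball form a compact space for the Hausdorff distance. We also use the boundary bumping theorem (\cite{Nad}, chapter V) in the following form, obtained by passing to the one-point compactification when $X$ is unbounded.

\begin{lem}\label{bump}
Let $X\subset\RR^N$ be closed and connected, and let $\varphi:X\to\RR$ be continuous. Assume that $Y=\{\varphi\leqslant R\}$ is compact and that $\varphi$ takes a value $\geqslant R$. Then every connected component of $Y$ meets $\{\varphi=R\}$.
\end{lem}

The last lemma is a variant of the classical Mittag-Leffler theorem on projective limits (\cite{Bou}, chapter II).

\begin{lem}\label{ML}
For $n\geqslant0$, let $P_n$ be a subset of a Euclidean space $X_n$, and let $\mathcal F_n$ be a family of continuous maps $X_{n+1}\to X_n$. Assume that $P_n$ lies in the closure of $\bigcup_{f\in\mathcal F_n}f(P_{n+1})$ for all $n$. Then, for every open set $U$ meeting $P_0$, there are $f_n\in\mathcal F_n$ and $v_n\in X_n$ such that $v_0\in U$ and $v_n=f_n(v_{n+1})$ for all $n$.
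\end{lem}

\begin{proof}
Take a closed ball $B_0\subset U$ centred on $P_0$. Given a ball $B_n$ centred on $P_n$, some $f_n\in\mathcal F_n$ sends a point of $P_{n+1}$ into the interior of $B_n$. It then sends a closed ball $B_{n+1}$ centred at this point into $B_n$. The projective limit of the compact sets $B_n$ is nonempty.
\end{proof}

\section{An injective endomorphism which is not surjective}

This section is devoted to the proof of the following result.

\begin{thm}\label{main}
There exist a real algebraic subshift of finite type $\Sigma$ over $\ZZ$, which is mixing and has dense periodic points, and an endomorphism of $\Sigma$ which is injective and not surjective.
\end{thm}

The configurations of $\Sigma$ are divided into blocks, in each of which a head travels back and forth. When it moves to the left, the head writes a sequence satisfying $\xi_i=\xi_{i+1}^2+1$. Over $\RR$, such a sequence certifies that the block has a right end. When the head reaches the left end, the whole certificate is erased in one step. The resulting state also exists on an infinite block, where it has no preimage. To make the erasure polynomial, we multiply the certificate at each step by a clock which vanishes at the right moment.

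\subsection{The subshift}

Let $A:=\{\tB,\tC,\tL,\tR\}\times\{0,1\}\times\RR^4$. We regard $A$ as an algebraic subset of $\RR^5$ by identifying the finite factor with eight points of $\RR$. We write a letter as $(q,e,s,k,\lambda,w)$, we call $q$ its \emph{type}, and we set $t:=s^2$.

\begin{definition}\label{defsigma}
Let $\Sigma\subset A^{\ZZ}$ be the set of configurations in which each letter and its right neighbour, denoted with primes, satisfy the following conditions.
\begin{enumerate}
\item[(S1)] If $q=\tB$, then $k=\lambda=w=0$. If $q=\tL$, then $k=t$ and $\lambda=1$. If $q=\tR$, then $k=-1-t$ and $\lambda=w=0$.
\item[(S2)] If $e'=1$, then $t'=0$, $q'\neq\tC$, $q\neq\tB$ and $w=0$.
\item[(S3)] If $e'=0$, then $t'=t+1$, and $q'=\tC$ if and only if $q\neq\tB$.
\item[(S4)] If $q'=\tC$, then $k'=k$, $\lambda'=t'\lambda$ and $t'\lambda'w=w'^2+\lambda'^2$.
\end{enumerate}
\end{definition}

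For each value of $(q,e,q',e')$, these conditions define a possibly empty algebraic subset of $\RR^8$. Hence $\Sigma$ is an algebraic subshift of finite type.

Since $t\geqslant0$, condition (S3) forces a configuration of $\Sigma$ to have $e=1$ at arbitrarily negative positions. Cutting just before each letter with $e=1$, we divide the configuration into \emph{blocks}. They are all finite, except possibly a last one which is infinite to the right. We number the cells of a block by $i=0,\dots,N$, or by all $i\geqslant0$ if it is infinite. By (S2) and (S3), we have $t_i=i$. Thus $s_i=\pm\sqrt i$, and the signs are arbitrary.

\begin{definition}
For a cell $j$ of a block, we define two \emph{states} $R_j$ and $L_j$ by giving the values of $(q,k,\lambda,w)$. In both states, the cells $i<j$ carry $(\tB,0,0,0)$ and the cells $i>j$ have type $\tC$.
\begin{itemize}
\item In the state $R_j$, the cell $j$ has type $\tR$, and $(k_i,\lambda_i,w_i)=(-1-j,0,0)$ for $i\geqslant j$.
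\item The state $L_j$ is defined only for a finite block. The cell $j$ has type $\tL$, and
$$(k_i,\lambda_i,w_i)=\Big(j,\ \frac{i!}{j!},\ \frac{i!}{j!}\,\xi_i\Big)\quad\mbox{for }i\geqslant j,$$
where $\xi_N=0$ and $\xi_i=\xi_{i+1}^2+1$.
\end{itemize}
For an infinite block, we denote by $R_\infty$ the state in which all cells carry $(\tB,0,0,0)$.
\end{definition}

\begin{prop}\label{states}
The configurations of $\Sigma$ are obtained by choosing a division into blocks, the signs of the $s_i$, and independently a state for each block. The possible states are $L_0,\dots,L_N,R_0,\dots,R_N$ for a finite block, and $R_0,R_1,\dots,R_\infty$ for an infinite block.
\end{prop}

\begin{proof}
Condition (S2) constrains the last cell of a block and the first cell of the next one separately, so the blocks are independent. By (S2) and (S3), there are two possibilities for the types in a block. Either the block is infinite and all types are $\tB$, which gives $R_\infty$, or the types read $\tB\cdots\tB\,\mathsf H\,\tC\cdots\tC$, with $\mathsf H\in\{\tL,\tR\}$ in some cell $j$.

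Suppose that $\mathsf H=\tR$. Then (S1) and (S4) give $k_i=-1-j$ and $\lambda_i=0$ for $i\geqslant j$, as well as $w_j=0$. The last equation of (S4) becomes $w_{i+1}^2=0$. This is the state $R_j$.

Suppose that $\mathsf H=\tL$. Then $k_i=j$ and $\lambda_i=i!/j!$ for $i\geqslant j$. Set $\xi_i:=w_i/\lambda_i$. Since $t_{i+1}\lambda_i=\lambda_{i+1}$, the last equation of (S4), divided by $\lambda_{i+1}^2$, reads
$$\xi_i=\xi_{i+1}^2+1.$$
If the block is finite, (S2) gives $\xi_N=0$ and we obtain $L_j$. If it were infinite, we would have $\xi_i\geqslant1$ and $\xi_{i+1}\leqslant\xi_i-3/4$ for all $i\geqslant j$, which is impossible.

The same computations show that the listed states satisfy (S1)--(S4).
\end{proof}

\begin{cor}\label{mixing}
The subshift $\Sigma$ is mixing and its periodic points are dense.
\end{cor}

\begin{proof}
An initial segment of an infinite block in the state $R_j$ is an initial segment of a long finite block in the state $R_j$ if $j<\infty$, and in the state $R_N$ if $j=\infty$. Hence every word of $\Sigma$ occurs in a finite concatenation of finite blocks. Repeating this concatenation gives a periodic configuration of $\Sigma$. Two such concatenations can be separated by any number of blocks of length one, so $\Sigma$ is mixing.
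\end{proof}

\subsection{The endomorphism}

We use the subscripts $-$ and $+$ for the left and right neighbours of a cell.

\begin{definition}
Let $\tau:A^{\ZZ}\to A^{\ZZ}$ be the map which keeps $e$ and $s$ and replaces $(q,k,\lambda,w)$ by
$$\left\{\begin{array}{ll}
(\tL,\ t,\ 1,\ w_+^2+1)&\mbox{if }q=\tB\mbox{ and }q_+=\tL,\\
(\tL,\ t,\ 1,\ 0)&\mbox{if }q=\tR\mbox{ and }e_+=1,\\
(\tB,\ 0,\ 0,\ 0)&\mbox{in the other cases with }q\in\{\tB,\tR\},\\
(\tR,\ k-1,\ k\lambda,\ kw)&\mbox{if }(q,e)=(\tL,1)\mbox{ or }(q_-,q)=(\tR,\tC),\\
(\tC,\ k-1,\ k\lambda,\ kw)&\mbox{in the other cases with }q\in\{\tL,\tC\}.
\end{array}\right.$$
\end{definition}

The cases depend only on the finite components of the three letters, and in each case the rule is polynomial. By Lagrange interpolation, $\tau$ is an algebraic cellular automaton.

\begin{prop}\label{action}
The map $\tau$ preserves $\Sigma$, the division into blocks and the signs. It acts on the states of a finite block by the cyclic permutation
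$$L_N\mapsto L_{N-1}\mapsto\cdots\mapsto L_0\mapsto R_0\mapsto R_1\mapsto\cdots\mapsto R_N\mapsto L_N,$$
and on the states of an infinite block by $R_j\mapsto R_{j+1}$ and $R_\infty\mapsto R_\infty$.
\end{prop}

\begin{proof}
A cell of type $\tB$ is never last in its block, and a cell of type $\tC$ is never first. So the image of a block does not depend on the states of the other blocks.

In the state $L_j$ with $j>0$, the cell $j-1$ receives $(\tL,j-1,1,\xi_j^2+1)$, and $\xi_j^2+1=\xi_{j-1}$. A cell $i\geqslant j$ receives the type $\tC$ and the clock $j-1$, and its pair $(\lambda_i,w_i)$ is multiplied by $j$. Since $j\cdot i!/j!=i!/(j-1)!$, we obtain $L_{j-1}$.

In the state $L_0$, we have $k=0$ in every cell. All cells receive $(k,\lambda,w)=(-1,0,0)$ and the first one receives the type $\tR$. We obtain $R_0$.

In the state $R_j$, where $j$ is not the last cell, the cell $j$ receives $(\tB,0,0,0)$ and the cell $j+1$ receives the type $\tR$. All cells $i>j$ receive $(k,\lambda,w)=(-2-j,0,0)$, so we obtain $R_{j+1}$.

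Finally, $R_N$ is sent to $L_N$ by the second case of the definition, and $R_\infty$ is fixed by the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By proposition \ref{action}, $\tau$ is injective on $\Sigma$, and its image omits exactly the configurations which have an infinite block in the state $R_0$. Such configurations exist by proposition \ref{states}. We conclude with corollary \ref{mixing}.
\end{proof}

\begin{rem}
Over $\CC$, the equations $\xi_i=\xi_{i+1}^2+1$ have infinitely many solutions on an infinite block. The corresponding states $L_0$ are all sent to $R_0$. Thus the omitted configurations have complex preimages, and $\tau$ is not injective on complex points.
\end{rem}

\section{Full shifts with one variable per cell}

We now turn to full shifts. For the alphabet $\RR$, we show that injectivity forbids any interaction between different cells.

\begin{thm}\label{line}
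An algebraic cellular automaton $\tau:\RR^{\ZZ}\to\RR^{\ZZ}$ is injective if and only if $\tau(x)_n=f(x_{n+n_0})$ for an integer $n_0$ and an injective polynomial $f$. In this case $\tau$ is bijective.
\end{thm}

\begin{proof}
An injective polynomial has odd degree and is therefore bijective. So it suffices to show that $\tau$ is not injective when its local rule depends on at least two variables. After composing with a shift, we can assume that the rule is $\mu(x_0,\dots,x_m)$, with $m\geqslant1$, and has positive degree in both $x_0$ and $x_m$.

Let $c(x_0,\dots,x_{m-1})$ be the leading coefficient of $\mu$ with respect to $x_m$. By lemma \ref{dominant}, it has a constant nonzero sign on some $U^+=U_K^m$. Consider two finite words whose last $m$ letters form tuples $u,u'\in U^+$. The polynomials $\mu(u,\cdot)$ and $\mu(u',\cdot)$ are nonconstant, and their leading coefficients have the same sign. Hence there are $z>u_m^K$ and $z'>(u'_m)^K$ with $\mu(u,z)=\mu(u',z')$. After we append $z$ and $z'$, the last $m$ letters of both words are again in $U^+$. So we can extend the two words indefinitely to the right, with equal values of $\mu$ on each new window. Symmetrically, there is a nonempty open set $U^-\subset\RR^m$ which allows the same construction to the left.

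A word of length $2m$ contains $m$ windows of length $m+1$. Evaluating $\mu$ on them gives a polynomial map from the open set $U^-\times U^+\subset\RR^{2m}$ to $\RR^m$, which cannot be injective. Extending two distinct words with the same image on both sides, we obtain $x\neq x'$ with $\tau(x)=\tau(x')$.
\end{proof}

\section{Triangular automata}

We call an algebraic cellular automaton on $(\RR^d)^{\ZZ}$ \emph{triangular} if it has a local rule $\mu(x_0,\dots,x_m)$, with $m\geqslant1$, for which there is a polynomial map $\gamma$ such that
$$\mu(x_0,\dots,x_m)=y\iff x_0=\gamma(y,x_1,\dots,x_m).$$

\begin{thm}\label{triang}
An injective triangular automaton on $(\RR^d)^{\ZZ}$ is bijective, and its inverse is an algebraic cellular automaton.
\end{thm}

Assuming that there is no such inverse, we will find two configurations with the same image. The difficulty is that the pairs found on finite intervals may go to infinity as the intervals grow. We control them by means of continua and a count of transcendence degrees.

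\subsection{Systems of continua}

Grouping the cells $m$ at a time, we can assume that the alphabet is $E=\RR^D$ and that
$$\tau(x)=y\iff x_n=g_{y_n}(x_{n+1})\mbox{ for all }n.$$
Here $g_y(b)$ is polynomial in $(y,b)$, and $y\mapsto g_y(b)$ is bijective for each $b$. For $w=(y_1,\dots,y_k)\in E^k$, set $g_w:=g_{y_1}\circ\cdots\circ g_{y_k}$.

Suppose that, for some $k$, all the maps $g_w$ with $w\in E^k$ are constant. Then $x_n:=g_{(y_n,\dots,y_{n+k-1})}(0)$ defines the unique preimage of $y$, and $\tau$ has an algebraic inverse. \emph{In the rest of this section, we assume that there is no such $k$.}

Let $V_k$ be the finite-dimensional space of polynomials on $E$ spanned by the coordinates of the $g_w$, for $w\in E^k$. A basis of $V_k$ gives a polynomial map $p_k:E\to\RR^{\dim V_k}$, and we take $p_0=\mathrm{id}$. The closure $Z_k$ of $p_k(E)$ is connected. It is unbounded because $p_k$ is not constant.

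\begin{lem}\label{maps}
\begin{enumerate}
\item[(1)] For $y\in E$, there is a linear map $G_y$ such that $p_k\circ g_y=G_y\circ p_{k+1}$.
\item[(2)] There is a polynomial map $\pi$ such that $p_{k+1}=\pi\circ p_k$.
\item[(3)] Every nonempty open subset of $E^l$ contains a finite set $W$ such that the coordinates of the $p_k\circ g_w$, for $w\in W$, span $V_{k+l}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (1) and (2) follow from $g_w\circ g_y=g_{(w,y)}$ and $g_{(y,w)}=g_y\circ g_w$. The coordinates of $p_k\circ g_w$ depend polynomially on $w$, and they span $V_{k+l}$ as $w$ ranges over $E^l$. A linear form which vanishes on them for $w$ in a nonempty open set is therefore zero. This gives (3).
\end{proof}

Omitting $k$ from the notation, we thus have maps $G_y:Z_{k+1}\to Z_k$ and $\pi:Z_k\to Z_{k+1}$.

\begin{definition}
A family of continua is \emph{saturated} if it is closed for the Hausdorff distance and contains the subcontinua of its members. A \emph{system} is a sequence $\Cc=(\Cc_k)_{k\geqslant0}$ of saturated families of continua in the spaces $Z_k$ which is stable under $\pi$ and all the $G_y$. It is \emph{large} if, for all $k$, $z\in Z_k$ and $R>0$, there is $C\in\Cc_k$ such that
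\begin{equation}\label{large}
z\in C\quad\mbox{and}\quad\max_{z'\in C}|z'-z|=R.
\end{equation}
We denote by $P(\Cc)\subset E\times E$ the set of pairs which lie in a common member of $\Cc_0$.
\end{definition}

\begin{prop}\label{scales}
Let $\Cc$ be a large system and let $r\geqslant1$. There are pairs $(b_i,b_i')\in P(\Cc)$ such that $b_i$ is bounded and $|p_r(b'_i)|\to\infty$.
\end{prop}

\begin{proof}
Suppose not, so that on $P(\Cc)$ a bound for $b$ gives a bound for $p_r(b')$. Let $z,z'$ lie in a member of $\Cc_l$. For $w=(y_1,\dots,y_l)$, put $G_w:=G_{y_1}\circ\cdots\circ G_{y_l}$. Then $(G_wz,G_wz')\in P(\Cc)$. By lemma \ref{maps} (3) and continuity, $\pi^r(z')$ is a fixed linear function of finitely many of the $p_r(G_wz')$. Hence a bound for $z$ gives a bound for $\pi^r(z')$.

Set $q:=D+1$ and $s:=qr$. For $1\leqslant j\leqslant q$, set
$$a_j:=2s(q-j),\qquad k_j:=a_j+s.$$
Choose a continuous increasing function $f$ such that $|\pi^r(z')|<f(|z|)$ whenever $z,z'$ lie in a member of $\Cc_l$ with $l\leqslant k_1$.

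Let $b\in E$, $k\leqslant k_1$ and $R>0$. Since $\Cc$ is large, some member of $\Cc_k$ contains $p_k(b)$ and a point $z'$ with $|z'|>R$. We apply the powers of $\pi$ to this member and approximate $z'$ by a point of $p_k(E)$. This gives $b'\in E$ such that $|p_k(b')|>R$ and
\begin{equation}\label{move}
|p_{l+r}(b')|<f(|p_l(b)|),\qquad |p_{l+r}(b)|<f(|p_l(b')|)\qquad\mbox{for }k\leqslant l\leqslant k_1.
\end{equation}
Starting from $b_0=0$, let $b_j$ be obtained from $b_{j-1}$ in this way, with $k=k_j$ and a number $R=R_j$ to be chosen. For $i>j$ we have $k_i\leqslant a_j-s$. We can therefore iterate \eqref{move} from $b_j$ to $b_q$. Writing $f^{q-j}$ for the iterate of $f$, we obtain
\begin{align*}
|p_{a_j}(b_q)|&\leqslant f^{q-j}\big(|p_{a_j-(q-j)r}(b_j)|\big),\\
|p_{a_j+(q-j)r}(b_j)|&\leqslant f^{q-j}\big(|p_{a_j}(b_q)|\big).
\end{align*}
Put $u_j:=|p_{a_j}(b_q)|^2$. The first inequality bounds $u_j$ from above in terms of $b_j$ alone. Since $a_j+(q-j)r\leqslant k_j$, the map $p_{k_j}$ is a polynomial function of $p_{a_j+(q-j)r}$. So the second inequality gives a lower bound for $u_j$ which depends only on $R_j$ and tends to infinity with it.

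Consequently, for any $K$, we can choose $R_1,\dots,R_q$ successively so that $(u_1,\dots,u_q)\in U_K^q$. But the $q=D+1$ polynomials $|p_{a_j}|^2$ on $\RR^D$ satisfy a nontrivial algebraic relation. This contradicts lemma \ref{dominant}.
\end{proof}

\subsection{The derived system}

For a system $\Cc$, let $\Cc'_k$ be the smallest saturated family containing the continua $p_k(g_y(C))$, for $C\in\Cc_0$ and $y\in E$. Since $p_k\circ g_y=G_y\circ\pi^{k+1}$, we have $\Cc'_k\subset\Cc_k$, and in particular $g_y(C)\in\Cc_0$. The maps $\pi$ and $G_y$ therefore send generators to generators. The preimage of a saturated family under a continuous map is saturated, so $\Cc'$ is a system.

\begin{lem}\label{derived}
If $\Cc$ is large, so is $\Cc'$.
\end{lem}

\begin{proof}
Fix $k$ and $R$. Proposition \ref{scales} with $r=k+1$ gives $C_i\in\Cc_0$ and $b_i,b'_i\in C_i$ with $|p_{k+1}(b_i')|\to\infty$, and we can assume that $b_i\to b$.

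Let $U\subset E$ be a nonempty open set. The set of $y$ with $g_y(b)\in U$ is open and nonempty. By lemma \ref{maps} (3), it contains a point $y$ for which $p_k(g_y(b_i'))$ is unbounded. For a suitable $i$, we then have $g_y(b_i)\in U$, and the continuum $p_k(g_y(C_i))\in\Cc_k'$ leaves the ball of radius $R$ around $z=p_k(g_y(b_i))$. By lemma \ref{bump}, it has a subcontinuum satisfying \eqref{large}.

The set of $z\in Z_k$ for which \eqref{large} has a solution in $\Cc_k'$ is thus dense. It is also closed, by compactness for the Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triang}]
The system of all continua is large by lemma \ref{bump}. The intersection of a chain of large systems is large, because the continua satisfying \eqref{large} form a compact space. By Zorn's lemma there is a minimal large system $\Cc$, and $\Cc'=\Cc$ by lemma \ref{derived}.

Let $F$ be the closure of $\bigcup_y(g_y\times g_y)(P(\Cc))$. The continua $C$ with $C\times C\subset F$ form a saturated family which contains the generators of $\Cc_0'$. Hence $P(\Cc)\subset F$. Since $\Cc$ is large, $P(\Cc)$ meets the complement of the diagonal.

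Lemma \ref{ML} now gives $y_n,x_n,x'_n$, for $n\geqslant0$, with $x_0\neq x'_0$, $x_n=g_{y_n}(x_{n+1})$ and $x'_n=g_{y_n}(x'_{n+1})$. We extend $x$ and $x'$ to $n<0$ by the same recursion, with $y_n=0$. Then $\tau(x)=\tau(x')$, so $\tau$ is not injective.
\end{proof}

\section{Rules with separated variables}

In this last section, the inverse of the leading term need not be polynomial.

\begin{thm}\label{sep}
Let $f,h:\RR^d\to\RR^d$ be polynomial maps, with $f$ injective. If the automaton $\tau(x)_n=f(x_n)+h(x_{n+1})$ is injective, then it is surjective.
\end{thm}

By \cite{BR} and invariance of domain, $f$ is a homeomorphism. In the variables $u_n=f(x_n)$, the rule becomes $u_n-\psi(u_{n+1})$, where $\psi=-h\circ f^{-1}$ is continuous. The equations of negative index can always be solved in a unique way. So the theorem follows from a purely topological statement.

\begin{prop}\label{chain}
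Let $E_n$, for $n\geqslant0$, be Euclidean spaces with $d:=\liminf\dim E_n<\infty$, and let $\psi_n:E_{n+1}\to E_n$ be continuous. If the self-map $T(x)_n=x_n-\psi_n(x_{n+1})$ of $\prod E_n$ is injective, then it is surjective.
\end{prop}

\subsection{Sets of differences}

For $b,v\in E_{n+1}$, set $\Delta_b(v):=\psi_n(b+v)-\psi_n(b)$. For $S\subset E_{n+1}$, set $\Gamma_nS:=\bigcup_b\Delta_b(S)$, and for $m<n$ put $\Gamma_{m,n}:=\Gamma_m\cdots\Gamma_{n-1}$. We have $\Delta_b(v+v')=\Delta_b(v)+\Delta_{b+v}(v')$ and $\Delta_b(-v)=-\Delta_{b-v}(v)$. Hence each $\Gamma=\Gamma_{m,n}$ satisfies
\begin{equation}\label{subadd}
\Gamma(S+S')\subset\Gamma S+\Gamma S',\qquad\Gamma(-S)=-\Gamma S,\qquad\Gamma\overline S\subset\overline{\Gamma S}.
\end{equation}
If $S$ is connected and contains $0$, the same holds for $\Gamma S$.

\begin{lem}\label{nodense}
Assume that $T$ is injective. Let $n_0<n_1<\cdots$, and let $K_j\subset E_{n_j}$ satisfy $K_j\subset\overline{\Gamma_{n_j,n_{j+1}}K_{j+1}}$ for all $j$. Then $K_j\subset\{0\}$ for all $j$.
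\end{lem}

\begin{proof}
Otherwise, lemma \ref{ML} gives a sequence $b$ and a nonzero sequence $v$ with $v_n=\Delta_{b_{n+1}}(v_{n+1})$ from some index on. Extend $b$ arbitrarily and $v$ by this relation to all $n\geqslant0$. Then $T(b+v)=T(b)$.
\end{proof}

\begin{lem}\label{chord}
Let $S\subset\RR^N$ be connected, with $0,v\in S$. The segment $[0,v]$ lies in the closure of the sum of $2N$ copies of $S-S$.
\end{lem}

\begin{proof}
We use a theorem of Stromquist and Woodall (\cite{SW}): given $p$ finite non-atomic measures on $[0,1]$ and $\theta\in[0,1]$, some union of at most $p$ intervals carries the fraction $\theta$ of each of them.

For $\varepsilon>0$, join $0$ to $v$ by a polygonal path $\gamma:[0,1]\to\RR^N$ with vertices in $S$ and edges shorter than $\varepsilon$. Apply the theorem to the positive and negative parts of the coordinates of $\gamma'(t)\,dt$. This writes $\theta v$ as a sum of at most $2N$ differences $\gamma(\beta)-\gamma(\alpha)$, each within $2\varepsilon$ of $S-S$.
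\end{proof}

\subsection{Proof of proposition \ref{chain}}

We argue by induction on $d$. If $d=0$, the equation $T(x)=y$ splits into finite triangular systems and has a solution. Assume that $d>0$, and set $I:=\{n~|~\dim E_n=d\}$.

\medskip
\noindent\emph{Step 1: invariant subspaces.}
Let $H_n\subset E_n$ be linear subspaces with $\Gamma_nH_{n+1}\subset H_n$, and put $H:=\prod H_n$. Suppose that $\liminf\dim H_n<d$ and $\liminf\dim E_n/H_n<d$. For each $x$, the induction hypothesis applies to the injective self-map $v\mapsto T(x+v)-T(x)$ of $H$. Thus $T(x+H)=T(x)+H$. Since $T$ is injective, the map it induces on $\prod E_n/H_n$ is then injective, hence surjective by induction. So $T$ is surjective.

We can therefore assume that, for every such sequence, either $H_n=0$ for all large $n\in I$, or $H_n=E_n$ for all large $n\in I$.

\medskip
\noindent\emph{Step 2: bounded sets.}
Let $M$ be the set of $m\in I$ such that, for all $n>m$ in $I$, the image of the unit ball under $\Gamma_{m,n}$ is unbounded. We show that $M$ is finite.

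Suppose not. Consider the sequences of closed connected sets $K_n\subset E_n$ containing $0$, with $\Gamma_nK_{n+1}\subset K_n$ for all $n$ and $K_m$ unbounded for $m\in M$. The sequence $(E_n)$ is one of them. A chain of such sequences has a lower bound, formed by the components of $0$ in the intersections. Indeed, for $m\in M$ and any closed ball centred at $0$, lemma \ref{bump} gives a chain of continua joining $0$ to the boundary of the ball. So there is a minimal sequence $K$. Put $K'_n:=\overline{\Gamma_nK_{n+1}}\subset K_n$.

By lemma \ref{chord} and \eqref{subadd}, the linear spans of the $K_n$ form a sequence as in step 1. They are nonzero for $n\in M$, so $K_n$ spans $E_n$ for all large $n\in I$. Let $m\in M$, and take such an $n>m$. If $K'_m$ were bounded, $\Gamma_{m,n}K_n$ would be bounded. By lemma \ref{chord} and \eqref{subadd}, so would be the image of the unit ball, contrary to $m\in M$. Hence $K'$ is again one of our sequences, and $K'=K$ by minimality. This contradicts lemma \ref{nodense}.

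We can thus choose $n_0<n_1<\cdots$ in $I$ such that all the $\Gamma^{i,j}:=\Gamma_{n_i,n_j}$, for $i<j$, send bounded sets to bounded sets.

\medskip
\noindent\emph{Step 3: directions with bounded image.}
Let $H_{i,j}$ be the set of $v\in E_{n_j}$ such that $\Gamma^{i,j}(\RR v)$ is bounded. By \eqref{subadd}, it is a linear subspace and $\Gamma^{i,j}H_{i,j}$ is bounded. For $i<i'<j$ we have $H_{i',j}\subset H_{i,j}$. Colour the triple $(i,i',j)$ according to whether this inclusion is an equality. A chain of subspaces of $E_{n_j}$ has at most $d$ strict inclusions. So, by Ramsey's theorem, we can pass to a subsequence for which $H_j:=H_{i,j}$ does not depend on $i<j$.

We claim that $H_j=E_{n_j}$ for infinitely many $j$. If not, we can assume that $H_j\neq E_{n_j}$ for all $j\geqslant1$. Let $\delta_j$ be the distance to $H_j$. For $i<j$, we have the following two properties.
\begin{enumerate}
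\item[(a)] The set $\Gamma^{i,j}\{\delta_j\leqslant R\}$ is bounded for every $R$.
\item[(b)] For every ball $B$ there is $R>0$ such that $\Gamma^{i,j}S\not\subset B$ for every connected set $S$ which contains $0$ and meets $\{\delta_j\geqslant R\}$.
\end{enumerate}
Property (a) follows from \eqref{subadd}. If (b) failed, lemma \ref{chord} would give vectors $v_\nu$ with $\delta_j(v_\nu)\to\infty$ and $\Gamma^{i,j}[0,v_\nu]$ uniformly bounded. Since $\Gamma^{i,j}H_j$ is bounded, we can replace the $v_\nu$ by their projections to $H_j^\perp$. A limit of their directions is then a unit vector of $H_j^\perp$ which belongs to $H_j$ by \eqref{subadd}. This is absurd.

Set $R_1:=1$. Applying (a) to $(j-1,j)$ and (b) to $(j-1,j+1)$, we choose inductively $R_{j+1}>0$ with the following property: if a connected set $S$ contains $0$ and meets $\{\delta_{j+1}=R_{j+1}\}$, then $\Gamma^{j,j+1}S$ is not contained in $N_j:=\{\delta_j\leqslant R_j\}$.

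Call \emph{admissible} a sequence $K=(K_j)_{j\geqslant1}$ of continua $K_j\subset N_j$ which contain $0$ and meet $\{\delta_j=R_j\}$. Let $K_j'$ be the component of $0$ in $N_j\cap\overline{\Gamma^{j,j+1}K_{j+1}}$. By lemma \ref{bump}, $K'$ is admissible, and the operation $K\mapsto K'$ preserves inclusions. By (a), the intersections of the $N_j$ with sufficiently large balls form an admissible sequence with $K'\subset K$. By compactness and Zorn's lemma, there is a minimal admissible sequence with $K'\subset K$, and it satisfies $K'=K$. This contradicts lemma \ref{nodense} and proves the claim.

\medskip
\noindent\emph{Step 4: conclusion.}
After passing to a subsequence, all the sets $\Gamma^{j,j+1}E_{n_{j+1}}$ are bounded. Given $y$, let $g_j:E_{n_{j+1}}\to E_{n_j}$ be the composite of the maps $y_n+\psi_n$, for $n_j\leqslant n<n_{j+1}$. The differences of values of $g_j$ lie in $\Gamma^{j,j+1}E_{n_{j+1}}$, so the closure $C_j$ of its image is compact. We have $g_j(C_{j+1})\subset C_j$, and a point of the projective limit of the $C_j$ gives a solution of $T(x)=y$.\qed

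\end{document}
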